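\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Total Variation Estimates for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the total variation distance between the transition probabilities of a L\'evy process from both sides in terms of its symbol, for all times and all starting points. The L\'evy measure has to satisfy a one-sided dilation inequality, but no absolute continuity, symmetry, moments or power growth of the symbol are needed. The two bounds differ by a logarithmic factor whose power is optimal, and for arbitrary L\'evy measures the upper bound is false. The proof is based on stretching the jumps and on the Eckhoff--Kalai theorem for families of convex sets.
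\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

The law of a L\'evy process $(X_t)_{t\ge0}$ on $\R^d$ with $X_0=0$ is encoded in its symbol $\psi$. We have $\Ee e^{i\ip{\xi}{X_t}}=e^{-t\psi(\xi)}$ and
$$\psi(\xi)=\frac12\ip{Q\xi}{\xi}-i\ip b\xi+\int_{z\ne0}\Big(1-e^{i\ip\xi z}+i\ip\xi z\I_{\{|z|\le1\}}\Big)\nu(dz),$$
with Gaussian covariance $Q$, drift $b$ and L\'evy measure $\nu$. Let $P_t(x,\cdot)$ be the law of $x+X_t$. The total variation norm $\TV\in[0,2]$ measures how well two copies of the process, started at $x$ and $y$, can be coupled by time $t$.

Schilling and Wang \cite{SW} showed that this norm is $\mathsf O(t^{-1/2})$ if $\nu$ has an absolutely continuous component. B\"ottcher, Schilling and Wang \cite[Theorem 1.1]{BSW} obtained faster rates. They proved that if
\begin{equation}\label{bsw1}\nu(dz)\ge|z|^{-d}f(|z|^{-2})\,dz\end{equation}
for a Bernstein function $f$, then
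\begin{equation}\label{bsw2}\TV\le C|x-y|\int_0^\infty\frac{e^{-ctf(r)}}{\sqrt r}\,dr,\qquad c=\frac{\omega_d\cos1}{2d},\end{equation}
where $C$ is a numerical constant and $\omega_d$ is the volume of the unit ball. For subordinate Brownian motions their coupling is maximal \cite{Bo}. Schilling, Sztonyk and Wang \cite{SSW} replaced \eqref{bsw1} by conditions on the symbol. They obtain the rate $g^{-1}(1/t)$, essentially if $\Re\psi(\xi)\asymp g(|\xi|)$ near zero, $g^{-1}$ is doubling, and $\Re\psi$ grows at least logarithmically. Scaling conditions also underlie the derivative estimates in \cite{KS,GS}. The couplings in \cite{LW,LSW} use rotational symmetry or the overlap of $\nu$ with its translates, and \cite{KMM} treats unimodal jump distributions on the line. These results leave the following question open: \emph{Does the symbol determine $\TV$, for all $t$, $x$ and $y$, if the jumps are singular and anisotropic and obey no scaling?}

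We need some notation. Our hypothesis is that, for some $\beta\ge1$, a L\'evy measure $\nu_0$ satisfies
\begin{equation}\label{dil}\nu_0(aA)\le a^\beta\nu_0(A)\qquad\text{for all }a\ge1\text{ and all Borel sets }A\subset\R^d\setminus\{0\}.\end{equation}
With $\beta=1$ this holds whenever, in polar coordinates, $\nu_0=j(r,\theta)\,dr\,\lambda(d\theta)$ with $j(\cdot,\theta)$ non-increasing. Here $\lambda$ is an arbitrary measure on the sphere, and the profiles in different directions may be unrelated. Examples are the right-hand side of \eqref{bsw1}, its truncations, and all stable, tempered stable and self-decomposable L\'evy measures. With $\beta=d$, \eqref{dil} holds for every L\'evy density which is non-increasing along rays. For $h\ne0$ and $s>0$ set
$$H(\xi)=\ip{Q\xi}\xi+\int\big(1\wedge\ip\xi z^2\big)\nu_0(dz),\qquad H_h(s)=\inf\big\{H(\xi):\ip\xi h=s\big\},$$
and let
$$G_d(\lambda)=e^{-\lambda}\sum_{k=0}^{d-1}\frac{\lambda^k}{k!},\qquad\lambda\ge0.$$

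\begin{theorem}\label{th1}
Let $X_t$ be a L\'evy process on $\R^d$ with $\nu\ge\nu_0$, where $\nu_0$ satisfies \eqref{dil}. Then, for all $t>0$ and $x\ne y$,
\begin{equation}\label{main1}\TV\le150\,\beta\int_0^1G_d\big(tH_{x-y}(s)\big)\,ds\end{equation}
and
\begin{equation}\label{main2}\TV\le18\,\beta\int_0^1\exp\Big(-\frac t{60d}H_{x-y}\big(\sqrt d\,s\big)\Big)\,ds.\end{equation}
\end{theorem}

To compare this with \eqref{bsw2}, note that
\begin{equation}\label{G}G_d(\lambda)\le\eps^{1-d}e^{-(1-\eps)\lambda},\qquad0<\eps\le1,\end{equation}
and hence $G_d(\lambda)\le e^{1-\lambda/d}$. If $\nu_0$ is the right-hand side of \eqref{bsw1}, integration over $|z|\le1/|\xi|$ gives $H(\xi)\ge\frac12\omega_df(|\xi|^2)$. Thus \eqref{main1} implies \eqref{bsw2} with the same $c$, with $C=75e$, and with the integral restricted to $r\le|x-y|^{-2}$, where it is always finite.

If $\nu$ itself satisfies \eqref{dil}, the answer to our question is yes. Put
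$$\Theta_t(h)=\sup_{\xi\in\R^d}\Big|\sin\frac{\ip\xi h}2\Big|\,e^{-t\Re\psi(\xi)}.$$

\begin{theorem}\label{th2}
Assume that $\nu$ satisfies \eqref{dil}. Let $x\ne y$ and $\Theta_t=\Theta_t(x-y)$. Then, for all $t>0$ and $\eps\in(0,1)$,
\begin{equation}\label{two}2\Theta_t\le\TV\le700\,\beta\min\bigg\{\frac{\Theta_{(1-\eps)t}}{\eps^d},\ \Theta_t\sum_{k=0}^d\frac{\log^k(1/\Theta_t)}{k!}\bigg\}.\end{equation}
\end{theorem}

So the distance has the exact order $\Theta_t$ whenever $\Theta_{t/2}\le C\Theta_t$. Without any such condition, its logarithm is asymptotic to $\log\Theta_t$ as $\Theta_t\to0$. The next result shows that the bounds are optimal, and that some regularity of $\nu$ is indispensable.

\begin{proposition}\label{prop}
Let $d\ge1$.

{\rm(i)} Let $F$ be bounded and continuous. If $\TV\le\int_0^1F(tH_{x-y}(s))\,ds$ holds whenever $\nu=\nu_0$ satisfies \eqref{dil} with $\beta=1$, then $F\ge2G_d$.

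{\rm(ii)} There are $c_d>0$, L\'evy processes satisfying \eqref{dil} with $\beta=1$, and points $x\ne y$, such that $\Theta_1$ is arbitrarily small and
$$\|P_1(x,\cdot)-P_1(y,\cdot)\|_{\var}\ge c_d\,\Theta_1\log^d(1/\Theta_1).$$
Neither the power of the logarithm nor that of $1/\eps$ in \eqref{two} can be lowered.

{\rm(iii)} There are a compound Poisson process on $\R$ with a bounded L\'evy density and times $t_k\to\infty$ such that, for every $c>0$ and all large $k$,
$$\|P_{t_k}(1,\cdot)-P_{t_k}(0,\cdot)\|_{\var}\ge\frac1{30\,t_k^2}\qquad\text{and}\qquad\Theta_{ct_k}(1)\le e^{-c\sqrt{t_k}/2}.$$
\end{proposition}

By (i), for $\beta=1$ and in every dimension, \eqref{main1} is within a factor $75$ of the best bound of its form. The purpose of \eqref{main2} can be seen from the stable case.

\begin{example}\label{stable}
Let $X_t$ be a non-degenerate $\alpha$-stable process, $0<\alpha<2$, with an arbitrary spectral measure, and let $|h|_\psi=\sup\{\ip\xi h:\Re\psi(\xi)\le1\}$. Then
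$$\frac13\Big(1\wedge\frac{|x-y|_\psi}{t^{1/\alpha}}\Big)\le\TV\le C_\alpha\,d^{1/\alpha-1/2}\,\frac{|x-y|_\psi}{t^{1/\alpha}},$$
where $C_\alpha$ depends only on $\alpha$. The order $d^{1/\alpha-1/2}$ is optimal for every $\alpha$.
\end{example}

To prove Theorem \ref{th1}, we give both processes the same jump directions and absorb $x-y$ by changing the lengths of the jumps. Radial regularity of $\nu$ is a classical source of absolute continuity, see Sato \cite{Sa}; the task here is to find the cost of this operation. By duality, the cost is large only if certain random slabs in a hyperplane are likely to have a common point. The probability of that event is governed by a theorem of Eckhoff \cite{Ec} and Kalai \cite{Ka}. The coupling uses all jumps up to time $t$ at once, and, in contrast to \cite{BSW}, we do not claim that the bounds are attained by Markovian couplings.

Section \ref{sec2} carries out this plan. Section \ref{sec3} contains the proofs of the statements above, and an extension which admits atoms and includes the setting of \cite{SSW}.

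\section{Couplings by Stretching the Jumps}\label{sec2}

In this section time is fixed, so we work with infinitely divisible random vectors. Let $\Delta(Y;h)$ denote the total variation norm of the difference between the laws of $Y+h$ and $Y$. Then $\TV=\Delta(X_t;x-y)$. The quantity $\Delta(Y;h)$ is subadditive in $h$ and convex in the law of $Y$. It does not increase if an independent vector is added to $Y$.

Fix $\beta\ge1$, and let $U$ have the density $g(u)=\beta u^{\beta-1}\I_{(0,1)}(u)$. Let $m$ be a $\sigma$-finite measure on $\R^d\times\R^d$, and let $Y$ be an infinitely divisible random vector whose L\'evy measure dominates
\begin{equation}\label{seg}A\mapsto\int\Pp(a+Uz\in A)\,m(da,dz),\qquad A\subset\R^d\setminus\{0\}.\end{equation}
Let $W$ be a random vector independent of $Y$, and let $\Sigma$ be a matrix with $d$ rows such that
\begin{equation}\label{W}\Delta(W;\Sigma v)\le\beta|v|\qquad\text{for all }v.\end{equation}

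\begin{theorem}\label{key}
For $h\ne0$ and $s>0$ let
$$\Lambda(s)=\inf_{\ip\xi h=s}\Big(|\Sigma^\top\xi|^2+\int\big(1\wedge\ip\xi z^2\big)\,m(da,dz)\Big).$$
Then
$$\Delta(Y+W;h)\le\Big(150\beta\int_0^1G_d(\Lambda(s))\,ds\Big)\wedge\Big(18\beta\int_0^1e^{-\Lambda(\sqrt d\,s)/(60d)}\,ds\Big).$$
\end{theorem}

\begin{remark}
The segments in \eqref{seg} need not start at the origin. Hence Theorem \ref{key} also applies to L\'evy measures without any monotonicity, for instance to a L\'evy density which is bounded below on some ball.
\end{remark}

The proof relies on the following form of the upper bound theorem for convex sets, due to Eckhoff \cite{Ec} and Kalai \cite{Ka}; see \cite{AK} for a short proof. \emph{Consider $L$ convex sets in $\R^{d-1}$, repetitions allowed, such that no point lies in more than $r\le L$ of them. Then, for each $j$, the number of subfamilies of size $j$ with a common point is at most}
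\begin{equation}\label{EK}\sum_{i=0}^{d-1}\binom{L-r}i\binom r{j-i}.\end{equation}
For $d=1$ this is trivial. We need a Poisson version. Closely related bounds for i.i.d.\ constraints are known in stochastic optimization, see Campi and Garatti \cite{CG} and Calafiore \cite{Ca}.

\begin{lemma}\label{helly}
Let $\Pi$ be an affine space of dimension $d-1$ and $(\Omega,M)$ a $\sigma$-finite measure space. For $\omega\in\Omega$ let $C_\omega\subset\Pi$ be closed and convex, with $\omega\mapsto\operatorname{dist}(\xi,C_\omega)$ measurable for each $\xi$. Assume that
$$M\{\omega:\xi\notin C_\omega\}\ge\lambda\qquad\text{for all }\xi\in\Pi.$$
If $(\omega_i)$ is a Poisson point process with intensity $M$, then $\Pp\big(\bigcap_iC_{\omega_i}\ne\emptyset\big)\le G_d(\lambda)$.
\end{lemma}

\begin{proof}
Fix $0<\lambda'<\lambda$ and a closed ball $D\subset\Pi$. It is enough to bound the probability of a common point in $D$ by $G_d(\lambda')$. The sets
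$$\big\{\xi:M\{\omega:\operatorname{dist}(\xi,C_\omega)>\eps\}>\lambda'\big\}$$
are open by Fatou's lemma, and they increase to $\Pi$ as $\eps\downarrow0$. Choose $\eps$ such that this set contains $D$.

Cover $D$ by finitely many closed cubes of diameter at most $\eps$. Let $C'_\omega$ be the intersection of $D$ with the convex hull of those cubes which meet $C_\omega$. By convexity,
$$C_\omega\cap D\subset C'_\omega\subset\{\xi:\operatorname{dist}(\xi,C_\omega)\le\eps\}.$$
The sets $C'_\omega$ take finitely many values $K_1,\dots,K_l$, with $M$-masses $M_1,\dots,M_l\in[0,\infty]$, and
$$\sum_{j:\,\xi\notin K_j}M_j>\lambda'\qquad\text{for all }\xi\in\Pi.$$
These are finitely many strict inequalities. We may therefore lower the $M_j$ to finite rational numbers which still satisfy them. This can only increase the probability of a common point.

Let $n$ be such that all $nM_j$ are integers. Form a family of $L$ sets by taking $nM_j$ copies of each $K_j$, and select its members independently with probability $1-e^{-1/n}$. Then $K_j$ is selected at least once with probability $1-e^{-M_j}$, independently for different $j$, just as in the Poisson process. No point lies in more than $r=L-\lceil n\lambda'\rceil$ members.

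The number \eqref{EK} counts the subfamilies of size $j$ which contain at most $d-1$ out of $L-r$ prescribed members. All subfamilies of the same size are equally likely. So the probability of a common point is at most the probability that a binomial variable with parameters $\lceil n\lambda'\rceil$ and $1-e^{-1/n}$ does not exceed $d-1$. As $n\to\infty$, this tends to $G_d(\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
\emph{Step 1. The cost of stretching.} On $(1-1/\beta,1)$ we have $g\ge\beta/e$. Hence $g=\frac56g_0+\frac16g_1$ with probability densities $g_0$ and
$$g_1(u)=2\beta\sin^2\big(\pi\beta(1-u)\big)\I_{(1-1/\beta,1)}(u).$$
The functions $g$ and $g_1$ have variation $2\beta$ and $4\beta$ on $\R$, so $g_0$ has variation at most $4\beta$. Therefore
\begin{equation}\label{l1}\|g_\sigma(\cdot-p)-g_\sigma\|_{L^1}\le4\beta|p|,\qquad p\in\R,\ \sigma\in\{0,1\}.\end{equation}
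Moreover, $g_1\in C^1(\R)$, $\int g_1'=0$ and $\int(g_1')^2/g_1=4\pi^2\beta^2$. By the Cauchy--Schwarz inequality, for any $n$ and $q\in\R^n$,
\begin{equation}\label{l2}\big\|g_1^{\otimes n}(\cdot-q)-g_1^{\otimes n}\big\|_{L^1}\le\int\Big|\sum_iq_i\frac{g_1'(u_i)}{g_1(u_i)}\Big|\,g_1^{\otimes n}(u)\,du\le2\pi\beta|q|.\end{equation}

\emph{Step 2. Conditioning on the directions.} Let $(A_i,Z_i)$ be a Poisson point process with intensity $m$. Attach independent marks $(\sigma_i,U_i)$, where $\sigma_i\in\{0,1\}$ equals $1$ with probability $1/6$, and $U_i$ has the conditional density $g_{\sigma_i}$. Exhaust $\R^d\times\R^d$ by increasing sets of finite $m$-measure, and let $I_n$ index the points in the $n$-th set. By \eqref{seg}, $Y$ has the law of $\sum_{i\in I_n}(A_i+U_iZ_i)$ plus an independent vector. With $\inf\emptyset=\infty$, put
$$N_n(h)=\inf\Big\{|v|+\sum_{i\in I_n}|p_i|+\Big(\sum_{i\in I_n}q_i^2\Big)^{1/2}:\ h=\Sigma v+\sum_{i\in I_n}(p_i+\sigma_iq_i)Z_i\Big\}.$$

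Condition on $\mathcal G=\sigma\{(A_i,Z_i,\sigma_i)_i\}$. Given such a representation of $h$, a shift by $h$ is achieved by shifting $W$ by $\Sigma v$ and each $U_i$ by $p_i+\sigma_iq_i$. Thus \eqref{W}, \eqref{l1} and \eqref{l2} give
$$\Delta(Y+W;h)\le\Ee\big[2\wedge2\pi\beta N_n(h)\big].$$
The $N_n$ decrease to a limit $N$, and so
\begin{equation}\label{red}\Delta(Y+W;h)\le2\pi\beta\int_0^1\Pp\big(N(h)>s\big)\,ds.\end{equation}

The function $N$ is a seminorm on the subspace $V$ on which it is finite. Let $\Pi_s=\{\xi:\ip\xi h=s\}$. If $N(h)>s$, there is $\xi\in\Pi_s$ with $|\ip\xi\cdot|\le N$. For $h\in V$ this is the Hahn--Banach theorem, and for $h\notin V$ we take $\xi\perp V$. Such a $\xi$ satisfies
\begin{equation}\label{dual}|\Sigma^\top\xi|\le1,\qquad\sup_i|\ip\xi{Z_i}|\le1,\qquad\sum_i\sigma_i\ip\xi{Z_i}^2\le1.\end{equation}

\emph{Step 3. Random slabs.} Let $k\ge1$. Take standard exponential variables $E_i$ and a unit rate Poisson process $(r_j)$ on $(0,\infty)$, independent of each other and of everything else. The closed convex sets
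$$\big\{\xi\in\Pi_s:|\ip\xi{Z_i}|\le1,\ k\sigma_i\ip\xi{Z_i}^2\le E_i\big\},\qquad\big\{\xi\in\Pi_s:k|\Sigma^\top\xi|^2\le r_j\big\}$$
together form a Poisson family as in Lemma \ref{helly}. Given $\mathcal G$, a point $\xi$ satisfying \eqref{dual} lies in all of them with probability
$$\exp\Big(-k\sum_i\sigma_i\ip\xi{Z_i}^2-k|\Sigma^\top\xi|^2\Big)\ge e^{-2k}.$$
So these sets have a common point with probability at least $e^{-2k}\Pp(N(h)>s)$.

On the other hand, the intensity of the sets which miss a fixed $\xi\in\Pi_s$ equals
$$k|\Sigma^\top\xi|^2+\int\chi_k(\ip\xi z)\,m(da,dz),\qquad\chi_k(u)=\I_{\{|u|>1\}}+\frac{1-e^{-ku^2}}6\,\I_{\{|u|\le1\}}.$$
Since $1-e^{-u}\ge\frac35(1\wedge u)$ for $u\ge0$, we have
$$\chi_1(u)\ge1\wedge\frac{u^2}{10},\qquad\chi_d(u)\ge\frac{1\wedge du^2}{10}.$$
Lemma \ref{helly} with $k=1$ yields
$$\Pp(N(h)>s)\le e^2G_d\big(\Lambda(s/\sqrt{10})\big).$$
As $2\pi e^2\sqrt{10}<150$, the first bound follows from \eqref{red}. With $k=d$, and \eqref{G} for $\eps=1/2$, we get
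$$\Pp(N(h)>s)\le e^{2d}G_d\big(\Lambda(\sqrt d\,s)/10\big)\le\exp\big(3d-\Lambda(\sqrt d\,s)/20\big).$$
A probability does not exceed its $3d$-th root, so $\Pp(N(h)>s)\le\exp\big(1-\Lambda(\sqrt d\,s)/(60d)\big)$. Since $2\pi e<18$, the second bound follows.
\end{proof}

\section{Proof and Extension of Theorem \ref{th1}}\label{sec3}

To apply Theorem \ref{key}, we write $\nu_0$ in the form \eqref{seg}. This is the Khintchine representation of Olshen and Savage \cite{OS}; see Jurek \cite{Ju} for L\'evy measures. We include the short argument.

\begin{proof}[Proof of Theorem \ref{th1}]
For a measure $\mu$ on $\R^d\setminus\{0\}$ let $T_r\mu(A)=e^{-\beta r}\mu(e^rA)$ and
$$K\mu(A)=\int\Pp(Uz\in A)\,\mu(dz)=\beta\int_0^\infty T_r\mu(A)\,dr.$$
By \eqref{dil}, $\mu_\eps=(\nu_0-T_\eps\nu_0)/(\beta\eps)$ is a non-negative measure, and
$$K\mu_\eps=\frac1\eps\int_0^\eps T_r\nu_0\,dr\le\nu_0.$$
Since $\Pp(U\ge1/2)\ge1/2$, we get $\mu_\eps\{|z|>2R\}\le2\nu_0\{|z|>R\}$ for all $R>0$. Hence, along a sequence $\eps\to0$, the $\mu_\eps$ converge to a measure $\mu$ when tested against bounded continuous functions vanishing near $0$. If $\varphi$ is such a function, so is $z\mapsto\Ee\varphi(Uz)$. Therefore $K\mu=\nu_0$.

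Let $W$ be the Gaussian part of $X_t$, $Y=X_t-W$, $\Sigma=(tQ)^{1/2}$ and $m=\delta_0\otimes t\mu$. A shift by $v$ changes the standard normal law by at most $|v|$ in total variation, so \eqref{W} holds. Since $U\le1$, we have $\Lambda\ge tH_{x-y}$, and Theorem \ref{key} gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Testing against $e^{i\ip\xi\cdot}$ gives the lower bound. For the upper bound take $\nu_0=\nu$ and $h=x-y$. The probability density $w(u)=2(1-u)$ on $(0,1)$ satisfies
$$\int_0^1(1-\cos\pi uv)\,w(u)\,du=1-\frac{2(1-\cos\pi v)}{\pi^2v^2}\le1\wedge\frac{\pi^2v^2}{12}.$$
Hence $\int_0^1\Re\psi(\pi u\xi)w(u)\,du\le H(\xi)$. If $\ip\xi h=s\in(0,1]$ and $\tau>0$, then $\sin(\pi us/2)\ge us$ shows that $\tau\Re\psi(\pi u\xi)\ge\log(us/\Theta_\tau)$. Integrating against $w$ we find
\begin{equation}\label{HT}\tau H_h(s)\ge\log(s/\Theta_\tau)-3/2,\qquad0<s\le1.\end{equation}

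Let $S$ be uniform on $(0,1)$, and let $\Gamma$ be an independent sum of $d$ independent standard exponential variables, so that $\Pp(\Gamma>\lambda)=G_d(\lambda)$. For $0\le\eps<1$, \eqref{HT} with $\tau=(1-\eps)t$ gives
$$\int_0^1G_d(tH_h(s))\,ds=\Pp\big(\Gamma>tH_h(S)\big)\le e^{3/2}\,\Ee\Big[1\wedge\Theta_{(1-\eps)t}\,e^{(1-\eps)\Gamma}\Big].$$
For $\eps>0$ the expectation is at most $\eps^{-d}\Theta_{(1-\eps)t}$. For $\eps=0$ it equals
$$\Pp\big(\Gamma-\log S>\log(1/\Theta_t)\big)=G_{d+1}\big(\log(1/\Theta_t)\big).$$
Now use \eqref{main1} and $150e^{3/2}<700$.
\end{proof}

\begin{proof}[Proof of Example \ref{stable}]
The function $\Re\psi$ is homogeneous of degree $\alpha$. For the lower bound, use in \eqref{two} a frequency with $t\Re\psi(\xi)\le1$ and $\ip\xi{x-y}=1\wedge t^{-1/\alpha}|x-y|_\psi$. Since $H\ge\frac12\Re\psi$, we have $H_h(s)\ge\frac12(s/|h|_\psi)^\alpha$. Thus \eqref{main2} gives the upper bound with $C_\alpha=18\cdot120^{1/\alpha}\,\Gamma(1+1/\alpha)$.

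For the optimality, let $c,C$ denote positive constants depending only on $\alpha$. By Kashin's theorem \cite{Kas}, there is a $d$-dimensional subspace $E\subset\R^{2d}$ on which $\|\xi\|_1\ge c\sqrt d\,|\xi|$. H\"older's inequality then gives $\|\xi\|_\alpha\ge cd^{1/\alpha-1/2}|\xi|$ on $E$. Let $Y\in\R^{2d}$ have independent standard symmetric $\alpha$-stable coordinates, and let $X_1$ be its orthogonal projection onto $E$. Then $\psi(\xi)=\|\xi\|_\alpha^\alpha$ on $E$, so $|h|_\psi\le Cd^{1/2-1/\alpha}|h|$.

With probability at least $1/2$ we have $\sum_j|\lfloor Y_j\rfloor|^{\alpha/2}\le Cd$. The number of integer vectors with this property is at most $e^{Cd}\big(\sum_{k\in\mathbb Z}e^{-|k|^{\alpha/2}}\big)^{2d}$. On this event, $X_1$ lies in a fixed union of that many balls of radius $\sqrt{2d}$, whose volume is at most $C^d$. For the density $p$ of $X_1$, the H\"older and Gagliardo--Nirenberg inequalities give
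$$\tfrac12\le C\|p\|_{L^{d/(d-1)}}\le C\max_i\|\partial_ip\|_{L^1}.$$
By Fatou's lemma there are a unit vector $h$ and small $\delta>0$ with $\Delta(X_1;\delta h)\ge c\delta\ge cd^{1/\alpha-1/2}|\delta h|_\psi$.
\end{proof}

No constant multiplies $t$ in \eqref{main1}. For very heavy tails this yields exact exponential rates, and these depend on the direction of $x-y$.

\begin{example}
Let $Q=0$ and let $\nu$ be the law of $R\vartheta$. Here $\Pp(R>r)=\log^{-\gamma}(e+r)$ with $\gamma>0$, and $\vartheta$ is an independent random unit vector which is not confined to a proper subspace. For $h=x-y\ne0$ set
$$q=\inf\big\{\Pp(\ip\xi\vartheta\ne0):\ip\xi h=1\big\}>0.$$
Then, as $t\to\infty$,
$$\log\TV\sim-\big(1+\gamma^{-1}\big)(\gamma qt)^{1/(1+\gamma)}.$$

Indeed, let $\theta_t=\sup_{0<s\le1}se^{-tH_h(s)}$. By \eqref{HT} and the argument following it, the distance lies between $2e^{-3/2}\theta_t$ and $150\,G_{d+1}(\log(1/\theta_t))$. Minimizing $L+qtL^{-\gamma}$ over $L=\log(1/s)$, we see that it suffices to prove $H_h(s)\sim q\log^{-\gamma}(1/s)$ as $s\to0$. Since $\Ee(1\wedge s^2R^2)\sim\log^{-\gamma}(1/s)$ is slowly varying, this follows from
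$$\lim_{\eps\to0}\ \inf_{\ip\xi h=1}\Pp\big(|\ip\xi\vartheta|>\eps\big)=q.$$
Here ``$\le$'' is clear. For ``$\ge$'', let $\eps_n\to0$ and $\ip{\xi_n}h=1$. Pass to a subsequence for which $V=\{z:\ip{\xi_n}z\to0\}$ has maximal dimension. Then $h\notin V$, and $\liminf_n|\ip{\xi_n}z|>0$ for $z\notin V$. By Fatou's lemma, $\liminf_n\Pp(|\ip{\xi_n}\vartheta|>\eps_n)\ge\Pp(\vartheta\notin V)\ge q$.
\end{example}

Condition \eqref{dil} excludes atoms. The following extension shows that it is only needed for the part of $\nu$ which lacks scaling.

\begin{theorem}\label{ext}
Let $\nu=\nu_0+\nu_1$ with L\'evy measures $\nu_0,\nu_1$, where $\nu_0$ satisfies \eqref{dil}, and put $\phi(\xi)=\int(1-\cos\ip\xi z)\,\nu_1(dz)$. Fix $t>0$ and assume that, for some invertible matrix $T$,
\begin{equation}\label{kappa}\sup_{|\eta|\le1}t\phi(T\eta)\le1,\qquad\kappa:=\int(1+|\eta|)^{d+2}e^{-t\phi(T\eta)}\,d\eta<\infty.\end{equation}
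Then \eqref{main1}, with $H$ computed from the whole of $\nu$, and \eqref{two} hold at time $t$ with $\beta$ replaced by $C_d(\beta+\kappa)$.

If there are $c,\gamma>0$ such that $\phi(a\xi)\ge ca^\gamma\phi(\xi)>0$ for all $a\ge1$ and $\xi\ne0$, then \eqref{kappa} holds for every $t>0$, with $\kappa\le C(d,c,\gamma)$.
\end{theorem}

For $\nu_0=0$, $Q=0$ and $T$ a multiple of the identity, \eqref{kappa} with bounded $\kappa$ is the integral condition of \cite[Theorem 3.1]{SSW}. The treatment of $\nu_1$ below follows that paper.

\begin{proof}[Proof of Theorem \ref{ext}]
The constants $C,C_0$ depend only on $d$. Let $W_1$ be the part of $X_t$ belonging to $\nu_1$, and let $\tilde\nu$ be the L\'evy measure of $T^\top W_1$. Averaging the first condition in \eqref{kappa} over the unit ball gives $\int(1\wedge|z|^2)\,\tilde\nu(dz)\le C_0$.

Removing from $T^\top W_1$ the jumps larger than $1$ multiplies the modulus of its characteristic function by at most $e^{2C_0}$. By \cite[Proposition 2.1]{SSW}, the truncated and centred law has a density $p$ with
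$$|\nabla p(z)|\le\frac{C(1+C_0)^{d+1}}{(1+|z|)^{d+1}}\int(1+|\eta|)^{d+2}|\hat p(\eta)|\,d\eta.$$
Hence $\Delta(T^\top W_1;v)\le C\kappa|v|$.

Let $W$ be the sum of $W_1$ and the Gaussian part of $X_t$, and let $\Sigma$ be the $d\times2d$ matrix $\big((tQ)^{1/2},\sqrt{C_0}\,(T^\top)^{-1}\big)$. Then \eqref{W} and \eqref{dil} hold with $\beta+C\kappa$ in place of $\beta$. Furthermore,
$$t\int\big(1\wedge\ip\xi z^2\big)\,\nu_1(dz)\le C_0\big(1+|T^{-1}\xi|^2\big).$$
With $m$ as in the proof of Theorem \ref{th1}, we obtain $\Lambda\ge(tH_{x-y}-C_0)^+$. As $G_d((\lambda-C_0)^+)\le e^{C_0}G_d(\lambda)$, Theorem \ref{key} gives \eqref{main1}. The passage to \eqref{two} is unchanged.

For the last assertion let $\delta=c/(d+1)^2$ and $D=\{t\phi\le\delta\}$, a compact symmetric neighbourhood of $0$. Since $\sqrt\phi$ is subadditive and $\phi(u\xi)\le\phi(\xi)/c$ for $u\in[0,1]$, Carath\'eodory's theorem gives $t\phi\le1$ on $\operatorname{conv}D$. By John's theorem there is $T$ with $T\mathbb B\subset\operatorname{conv}D\subset\sqrt d\,T\mathbb B$, where $\mathbb B$ is the unit ball. Then $t\phi(T\eta)\ge c\delta(|\eta|/\sqrt d)^\gamma$ for $|\eta|\ge\sqrt d$, and \eqref{kappa} follows.
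\end{proof}

It remains to construct the examples for Proposition \ref{prop}.

\begin{proof}[Proof of Proposition \ref{prop}]
For (i) and (ii), let $n\ge2d$, $w_j=1+j/n$ and
$$z_j=(1,w_j,\dots,w_j^{d-1}),\qquad1\le j\le n.$$
Any $d$ of these vectors form a basis. For $S\subset\{1,\dots,n\}$ with $|S|=d-1$, let $\xi_S$ be the coefficient vector of the polynomial $\prod_{j\in S}(1-w/w_j)$, and let $V_S=\ip{\xi_S}\cdot$. Then
\begin{equation}\label{VS}V_S(e_1)=1,\qquad V_S(z_j)=0\ \ (j\in S),\qquad(2n)^{1-d}\le|V_S(z_j)|\le1\ \ (j\notin S).\end{equation}
Let $\zeta_i$ be standard normal and $J_i$ uniform on $\{1,\dots,n\}$, all independent. We take $x-y=h=\delta e_1$. The L\'evy measures in (i) and (ii) are mixtures of centred normal laws on lines, so they satisfy \eqref{dil} with $\beta=1$.

\medskip
(i) Let $X_t$ be the compound Poisson process with rate $1$ and jumps $\zeta_iz_{J_i}$. If there are at most $d-1$ jumps, then $X_t\in\bigcup_S\ker V_S$. Almost surely $X_t+h$ lies outside this set, since $V_S(X_t)$ has no atom except $0$. Hence $\Delta(X_t;h)\ge2G_d(t)$.

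Multiples of $\xi_S$ show that $H_h(s)\le1-(d-1)/n$. If $\ip\xi h=s$, then all but $d-1$ of the numbers $|\ip\xi{z_j}|$ are at least $c_n|\xi|\ge c_ns/\delta$, for some $c_n>0$. Thus $H_h(s)\to1-(d-1)/n$ as $\delta\to0$. It follows that $F(t-t(d-1)/n)\ge2G_d(t)$, and we let $n\to\infty$.

\medskip
(ii) The constants $c,C$ depend only on $d$. Let $R_1>R_2>\cdots$ be a Poisson process on $(0,1)$ with intensity $dr/r$, and let $X_1=\sum_iR_i\zeta_iz_{J_i}$, with law $\mu$. Then
$$\psi(\xi)=\frac1n\sum_{j=1}^n\ell(\ip\xi{z_j}),\qquad\ell(v)=\int_0^{|v|}\big(1-e^{-r^2/2}\big)\frac{dr}r\ge(\log|v|-C)^+.$$

We first bound $\psi$ from below. Let $a_k$ be the complex roots, at most $d-1$ in number, of the polynomial with coefficient vector $\xi$. Then $|\xi|$ is at most $\prod_k(1+|a_k|)$ times the modulus of the leading coefficient. Since $1+|a_k|\le3+|w_j-a_k|$, we get
$$|\ip\xi{z_j}|\ge4^{1-d}|\xi|\prod_k\big(1\wedge|w_j-a_k|\big).$$
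For each root discard the nearest $w_j$. Over the remaining $j$, the sum of $-\log(1\wedge|w_j-a_k|)$ is at most $2\sum_{l\le n}\log(2n/l)\le Cn$. Therefore
\begin{equation}\label{decay}e^{-\psi(\xi)}\le C|\xi|^{-1+d/n},\qquad|\xi|\ge1.\end{equation}

Put $\rho=e^{-n}$, $K=2^{An}$ and $\delta=\rho/K$, where the integer $A=A(d)$ will be chosen below. Let
$$E=\bigcup_S\big\{z:-\delta/2\le V_S(z)<\delta/2,\ \ |V_{S'}(z)|>2\rho\text{ for all }S'\ne S\big\}.$$
If $0\le k<K$ and $z\in E+kh$, then exactly one $S$ has $|V_S(z)|\le\rho$, and $V_S(z)$ determines $k$. So these $K$ sets are disjoint. Comparing their union with its translate by $h$ gives
\begin{equation}\label{tele}\Delta(X_1;h)\ge\mu(E)-\mu(E+Kh).\end{equation}

Each $V_S(X_1)$ is a mixture of centred normal variables, hence symmetric and unimodal. Using Esseen's concentration inequality, \eqref{decay} and $|\xi_S|\ge1$, we obtain
$$\Pp\Big(|V_S(X_1)-\rho|\le\frac\delta2\Big)\le\frac\delta\rho\,\Pp\Big(|V_S(X_1)|\le\frac\rho2\Big)\le C\delta\int_0^{1/\rho}e^{-\psi(s\xi_S)}\,ds\le C\delta n.$$
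Summing over $S$ gives $\mu(E+Kh)\le C\delta n^d$.

To bound $\mu(E)$, condition on values of $R_1,\dots,R_d$ with $R_i\ge\sqrt\rho$ for $i<d$ and $\delta\le R_d\le\rho$. For large $n$, with probability at least $1/2$, the indices $J_1,\dots,J_{d-1}$ are distinct; let $S$ be their set. Given all $R_i$ and $J_i$, the variable $V_S(X_1)$ is centred normal, and by \eqref{VS} its variance is at most $\sum_{i\ge d}R_i^2$. Given $R_1,\dots,R_d$, this sum has mean $\frac32R_d^2$. Hence $|V_S(X_1)|<\delta/2$ with conditional probability at least $c\delta/R_d$.

This event does not involve $\zeta_1,\dots,\zeta_{d-1}$. Given all other variables, each $V_{S'}(X_1)$ with $S'\ne S$ is normal with standard deviation at least $\sqrt\rho\,(2n)^{1-d}$. So the conditional probability that $|V_{S'}(X_1)|\le2\rho$ for some such $S'$ is at most $Cn^{2d}\sqrt\rho\le1/2$. The joint density of $R_1,\dots,R_d$ is $r_d\prod_{i\le d}r_i^{-1}$ on $\{1>r_1>\dots>r_d>0\}$. Integrating, we find
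$$\mu(E)\ge c\,\delta\,\frac{(n/2)^{d-1}}{(d-1)!}\,\log K\ge cA\delta n^d.$$

Choose $A$ so large that \eqref{tele} gives $\Delta(X_1;h)\ge\delta n^d$ for all large $n$. By \eqref{decay}, $\Theta_1\le C\delta^{1-d/n}\le C\delta$. Since $u\log^d(1/u)$ increases near $0$, we conclude that $\Theta_1\log^d(1/\Theta_1)\le C\delta n^d$, as claimed.

Finally, $\Theta_{1-\eps}\le\Theta_1^{1-\eps}$. With $\eps=1/\log(1/\Theta_1)$, a bound $C\eps^{-p}\Theta_{1-\eps}$ would give the bound $Ce\,\Theta_1\log^p(1/\Theta_1)$. This forces $p\ge d$.

\medskip
(iii) We use sparse random sets with small Fourier coefficients, as in the theory of random Cayley graphs \cite{AR}. Let $t_1=100$. Given the integer $t_k$, put $w=10t_k^2$. For a large integer $N$ let $n=\lceil\log^2N\rceil$, and choose $a_1,\dots,a_n$ independently and uniformly in $[0,N]$. With probability tending to $1$ as $N\to\infty$,
\begin{gather}
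\Big|\sum_jc_ja_j\Big|>5w\quad\text{for all }(c_j)\in\mathbb Z^n\text{ with }0<\sum_j|c_j|\le20t_k,\label{sep}\\
\Big|\frac1n\sum_je^{i\xi a_j}\Big|\le\frac12\quad\text{for }8/N\le|\xi|\le2.\label{gap}
\end{gather}
Indeed, \eqref{sep} fails with probability at most $(2n+1)^{20t_k}\,10w/N$. The average in \eqref{gap} is $N$-Lipschitz in $\xi$, and its mean has modulus at most $1/4$. So \eqref{gap} follows from Hoeffding's inequality on a grid of $\mathsf O(N)$ points.

Fix $N=N_k\ge e^{t_k}$ and points satisfying \eqref{sep} and \eqref{gap}. Let $\nu_k$ be the average of the uniform laws on the intervals $[a_j-1,a_j+1]$, and put $t_{k+1}=N_k+1$. The measure $\nu=\sum_kt_k^{-1/2}\nu_k$ has mass at most $1$ and a bounded density. By \eqref{gap} for $|\xi|\le2$, and by $|\sin\xi|/|\xi|\le1/2$ for $|\xi|\ge2$, we have $\Re\psi(\xi)\ge\frac12t_k^{-1/2}$ whenever $|\xi|\ge8/N_k$. Hence
$$\Theta_{ct_k}(1)\le\max\big\{4e^{-t_k},\,e^{-c\sqrt{t_k}/2}\big\}.$$

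With probability at least $0.8$, there are at most $10t_k$ jumps up to time $t_k$, and none of them comes from a $\nu_j$ with $j>k$. Then $X_{t_k}$ lies in the set $E$ of points within distance $w$ of a sum of at most $10t_k$ of the $a_j$ chosen at stage $k$, repetitions allowed. By \eqref{sep}, $E$ and $E+3w$ are disjoint. Thus $\Delta(X_{t_k};3w)\ge1$, and by subadditivity $\Delta(X_{t_k};1)\ge1/(3w)=1/(30t_k^2)$.
\end{proof}

\end{document}
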